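\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\M}{\mathfrak{M}}
\newcommand{\Ma}{\mathfrak{M}_{n,m}}
\newcommand{\Mm}{\mathfrak{M}_{m,m}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Sw}{\mathcal{S}}
\newcommand{\al}{\alpha}
\newcommand{\z}{\zeta}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\intl}{\int\limits}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Hardy--Littlewood--Sobolev theorem]{Zeta distributions and the Hardy--Littlewood--Sobolev theorem in the space of rectangular matrices}
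\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\z_\al$ be the normalized zeta distribution generated by $\det(x'x)^{(\al-n)/2}$ on the space of real $n\times m$ matrices, $n\ge m\ge 2$. For every $\al$ in the Wallach set with $0<a=\re\al<n$, we prove that convolution with $\z_\al$ is bounded from $L^p$ to $L^q$ if and only if $1/p-1/q=a/n$, $p<(n+m-1)/(a+m-1)$, and $q>(n+m-1)/(n-a)$. It follows that the matrix Riesz potential exists on $L^p$ precisely for $p<(n+m-1)/(a+m-1)$. This settles problems posed by B. Rubin and by E. Ournycheva and B. Rubin. As an application, the Fuglede formula and the resulting inversion formula for the matrix $k$-plane transform are obtained in the optimal range of $p$.
\end{abstract}

\maketitle

\centerline{Contents}\medskip

1. Introduction.

2. Preliminaries.

3. Matrices of rank one and necessary conditions.

4. The functional equation and interpolation.

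5. Gauss--Weierstrass integrals.

6. $L^p$-convolutions with zeta distributions.

7. Radon transforms.

8. Appendix.

\section{Introduction}

The kernel of the Riesz potential on $\R^n$ is singular at one point. On the space $\Ma$ of real $n\times m$ matrices, $n\ge m\ge2$, the length of a vector is replaced by $|x|_m=\det(x'x)^{1/2}$, and the singularity spreads over the cone of all matrices of rank $<m$. Homogeneity alone no longer tells us between which Lebesgue spaces the potential acts. In this paper we find these spaces and apply the answer to integral geometry.

The kernels in question are the normalized zeta distributions
\be\label{zeta}
(\z_\al,f)=a.c.\ \frac1{\Gamma_m(\al/2)}\intl_{\Ma}f(x)\,|x|_m^{\al-n}\,dx,
\ee
where $\Gamma_m$ is the Siegel gamma function and $a.c.$ stands for analytic continuation. The Riesz potential $I^\al f$ is a constant multiple of $\z_\al*f$. The distribution $\z_\al$ is a measure if $\al$ belongs to the {\it Wallach set}
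\be\label{wal}
\W=\{1,2,\dots,m-1\}\cup\{\al:\re\al>m-1\}.
\ee
We have left out the point $\al=0$, which gives the delta function. For $k=1,\dots,m-1$ the measure $\z_k$ is singular and lives on matrices of rank $k$. Throughout the paper,
\be\label{pa}
a=\re\al,\qquad p_a=\frac{n+m-1}{a+m-1},\qquad p_a'=\frac{n+m-1}{n-a}.
\ee

B. Rubin \cite[Theorems 5.10, 5.13]{Ru1} proved that for $\al\in\W$ and $f\in L^p$, the integral $\z_\al*f$ converges almost everywhere if
\be\label{old}
1\le p<\frac n{a+m-1}.
\ee
Under the same restriction, with $a=k$, he extended to $L^p$ the Fuglede formula of \cite{OR1},
\be\label{fug0}
(\hat f)^\vee=\mathrm{const}\cdot I^kf,
\ee
and used it to invert the matrix $k$-plane transform $f\to\hat f$ \cite[Theorems 6.3, 6.7]{Ru1}. He asked whether (\ref{old}) is sharp and what the boundedness properties of $I^\al$ on $L^p$ are \cite[Remark 5.14]{Ru1}. E. Ournycheva and Rubin \cite{OR2} showed that $\hat f$ exists exactly for $p<p_k$ and that $I^kf$ may be identically infinite for $p\ge p_k$. They stated the gap $n/(a+m-1)\le p<p_a$ as an open problem. The restriction (\ref{old}) is also imposed in \cite{OOR}; for further development of the subject, see \cite{Ru2}, \cite{OR3}.

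Our main result, Theorem \ref{main}, is the following. {\it Let $\al\in\W$, $a<n$, and $1\le p,q\le\infty$. The inequality
\be\label{hls}
\|\z_\al*f\|_q\le c\,\|f\|_p
\ee
holds if and only if}
\be\label{cond}
\frac1p-\frac1q=\frac an,\qquad p<\frac{n+m-1}{a+m-1},\qquad q>\frac{n+m-1}{n-a}.
\ee
The same criterion holds for all complex $\al$ with $(n-m+1)/2\le a<n$, whether or not they lie in $\W$.

As a consequence, the gap is closed: for $\al\in\W$, $a<n$, the integral $\z_\al*f$ exists for all $f\in L^p$ if and only if $p<p_a$ (Theorem \ref{exist}). Thus (\ref{old}) is never sharp. Moreover, it is void for $a\ge n-m+1$, in particular for square matrices, while (\ref{cond}) has solutions for every $a<n$. We also obtain a Sobolev inequality for the Cayley--Laplace operator, and the formula (\ref{fug0}) on every $L^p$ on which the Radon transform exists.

The closest earlier result on (\ref{hls}) known to us concerns $n=m=2$, $\al=1$. Here $\det x$ is a quadratic form of signature $(2,2)$, and convolution with $\z_1$ is the restriction-extension operator of its null cone. Then (\ref{cond}) reads $1/p-1/q=1/2$, $p<3/2$, $q>3$. This is the range found by E. Jeong, Y. Kwon, and S. Lee \cite{JKL} for non-elliptic quadratic forms on $\R^4$. We are not aware of an earlier description of the exponents for general $n$ and $m$.

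For $p\le2\le q$ we prove (\ref{hls}) by combining the functional equation for $\z_\al$ with analytic interpolation, in the manner of Stein and Strichartz \cite{Str}. The main difficulty is the case $2<p<p_a$ and its dual, which occur for each fixed $\al$ and $m$ once $n$ is large. There we start from Rubin's idea of expressing $I^\al$ through Gauss--Weierstrass integrals $W_tf$ with matrix time $t$ \cite[Theorem 5.6]{Ru1}. The new ingredient is the estimate
\be\label{key0}
\intl_{\Mm}\|W_{w'w}f\|_s^s\,d\nu_a(w)\le c\,\|f\|^s_{ns/(n+a)},\qquad s>1+\frac{a+m-1}n,
\ee
where $\nu_a$ is the zeta measure on square matrices. It makes sense for any number $n$ of rows. For one row we prove it by means of determinant functionals, as used by S. Drury \cite{Dr} and M. Christ \cite{Ch} for the $k$-plane transform. We then show that it passes from one row to $n$ rows with the same constant.

Section 2 collects the facts about $\z_\al$ which we take from the literature. Necessity of (\ref{cond}) is proved in Section 3, and the case $p\le2\le q$ in Section 4. Section 5 is devoted to (\ref{key0}). The main theorem is completed in Section 6 and applied to Radon transforms in Section 7. Two known determinant inequalities are proved in the Appendix. Remark \ref{nik} answers one more question from \cite{Ru1}, and Remark \ref{open} lists what we leave open.

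\section{Preliminaries}

\subsection{Notation}
We write $x'$ for the transpose of a matrix $x$, $\|x\|=(\tr\, x'x)^{1/2}$, and $e(x)=\exp(-\|x\|^2)$. For a square matrix $w$ we set $|w|=|\det w|$. For an exponent $p$, the conjugate exponent is $p'$. The Stiefel manifold $V_{n,k}=\{v\in\M_{n,k}:v'v=I_k\}$ carries the invariant probability measure $dv$. All sets and functions are assumed to be Borel, $\Sw$ is the Schwartz space, and
\[
(f,g)=\int fg\,dx,\qquad (\F f)(y)=\int\exp(i\tr\, y'x)f(x)\,dx.
\]
The signs $\simeq$ and $\lesssim$ mean $=$ and $\le$ up to a positive factor which depends only on the dimensions and the exponents.

\subsection{Zeta distributions}
The following facts are proved in \cite[Sections 3, 4]{Ru1}; see also \cite[Chapter XVI]{FK}. Recall that
\[
\Gamma_m(z)=\pi^{m(m-1)/4}\prod_{j=0}^{m-1}\Gamma(z-j/2).
\]
The integral in (\ref{zeta}) converges absolutely for $a>m-1$, $f\in\Sw$. The tempered distribution $\z_\al$ is an entire function of $\al$, and
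\be\label{gauss}
(\z_\al,e)=\pi^{nm/2}/\Gamma_m(n/2).
\ee
For integers $0<k<n$,
\be\label{zk}
(\z_k,f)=\frac{\pi^{(n-k)m/2}}{\Gamma_m(n/2)}\intl_{V_{n,k}}dv\intl_{\M_{k,m}}f(v\omega)\,d\omega.
\ee
If $a<n-m+1$ and $f\in\Sw$, then $|y|_m^{-\al}\F f\in L^1$, and the functional equation for $\z_\al$ says that
\be\label{mult}
\z_\al*f=\kappa(\al)\,\F^{-1}\big[|y|_m^{-\al}\F f\big],\qquad
\kappa(\al)=\frac{2^{m\al}\pi^{nm/2}}{\Gamma_m((n-\al)/2)}.
\ee
The Riesz potential is $I^\al f=\z_\al*f/\kappa(\al)$ whenever $\kappa(\al)\ne0$. Finally, let $\Delta=\det(\partial'\partial)$ be the Cayley--Laplace operator, with the symbol $(-1)^m|y|_m^2$. The Bernstein identity gives, for $a\ge0$,
\be\label{ber}
B(\al)\,(\z_\al,f)=\frac1{\Gamma_m(\al/2)}\intl_{\Ma}|x|_m^{\al+n}\,(\Delta^nf)(x)\,dx,
\ee
where $B$ is a non-zero polynomial.

By a change of variables and analytic continuation,
\be\label{hom}
(\z_\al,f(\gamma\,\cdot\,g))=|g|^{-\al}(\z_\al,f),\qquad \gamma\in O(n),\quad g\in GL(m,\R).
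\ee
In particular, $\z_\al$ is even. If $\al\in\W$, then $a\in\W$, $a\ge1$, the measure $\z_a$ is positive, and the total variation of $\z_\al$ is a constant multiple of $\z_a$.

For real $a\in\W$ we denote by $\nu_a$ the measure $\z_a$ on $\Mm$, that is, for $n=m$. It is invariant under transposition, again by analytic continuation. Hence, for $F\ge0$ and $g\in GL(m,\R)$,
\be\label{nuhom}
\int F(gw)\,d\nu_a(w)=\int F(wg)\,d\nu_a(w)=|g|^{-a}\int F\,d\nu_a .
\ee

\begin{definition}
We say that $\z_\al$ is {\it of type $(p,q)$} if (\ref{hls}) holds for all $f\in\Sw$.
\end{definition}

\begin{lemma}\label{dual} Let $1\le p,q\le\infty$.

{\rm (i)} If $\z_\al$ is of type $(p,q)$, then it is of type $(q',p')$.

{\rm (ii)} If $\al\in\W$ and $\z_a$ is of type $(p,q)$, then for every $f\in L^p$ the integral $\z_\al*f$ converges absolutely almost everywhere and satisfies {\rm (\ref{hls})}.
\end{lemma}
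\begin{proof}
Since $\z_\al$ is even, $(\z_\al*f,g)=(f,\z_\al*g)$ for $f,g\in\Sw$. This gives (i). If $f\in L^p$ and $0\le g\in\Sw$, then Tonelli's theorem and (i) yield
\[
(\z_a*|f|,g)=(|f|,\z_a*g)\lesssim\|f\|_p\|g\|_{q'}.
\]
Hence $\|\z_a*|f|\|_q\lesssim\|f\|_p$, and (ii) follows.
\end{proof}

The conditions (\ref{cond}) are invariant under $(p,q)\to(q',p')$. For $0<a<n$ we have $p_a<n/a$, so they imply $1<p<q<\infty$. The corresponding values of $1/p$ fill an open interval with the left endpoint $1/p_a$ and of length
\be\label{len}
\frac{(n-a)(n-m+1)}{n(n+m-1)}>0.
\ee

\section{Matrices of rank one and necessary conditions}

The number $n+m-1$ in (\ref{cond}) is the dimension of the cone of rank-one matrices. On this cone, $\z_\al*e$ reduces to a Riesz potential on $\R^n$.

\begin{lemma}\label{rank1}
Let $\al\in\mathbb C$, $0<a<n$. For all matrices $x$ of rank one with sufficiently large norm,
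\be\label{low}
|(\z_\al*e)(x)|\gtrsim\|x\|^{a-n}.
\ee
\end{lemma}
\begin{proof}
By (\ref{hom}), $\z_\al*e$ is right $O(m)$-invariant. So we may take $x=[\xi,0,\dots,0]$ with $\xi\in\R^n$. We claim that
\be\label{r1}
(\z_\al*e)(x)=\frac{c}{\Gamma(\al/2)}\intl_{\R^n}\exp(-\|\xi-\eta\|^2)\,\|\eta\|^{\al-n}\,d\eta,
\ee
where $c=c(n,m)>0$. Both sides are analytic for $\re\al>0$, so it suffices to consider real $\al>m-1$. The left-hand side then equals $\int\exp(-\|\xi-\eta\|^2)K(\eta)\,d\eta$, where
\[
K(\eta)=\frac1{\Gamma_m(\al/2)}\intl_{\M_{n,m-1}}|[\eta,y]|_m^{\al-n}\exp(-\|y\|^2)\,dy.
\]
The function $K$ is rotation invariant and homogeneous of degree $\al-n$. Hence it is a multiple of $\|\eta\|^{\al-n}$. Setting $\xi=0$ and using (\ref{gauss}), we find the coefficient and obtain (\ref{r1}).

As $\|\xi\|\to\infty$, the integral in (\ref{r1}) multiplied by $\|\xi\|^{n-\al}$ tends to $\pi^{n/2}$. Indeed, the part $\|\eta\|<\|\xi\|/2$ is exponentially small, and dominated convergence applies to the rest. This gives (\ref{low}).
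\end{proof}

\begin{theorem}\label{nec}
Let $\al\in\mathbb C$, $0<a<n$.

{\rm (i)} If $\z_\al$ is of type $(p,q)$, then {\rm (\ref{cond})} holds.

{\rm (ii)} If $\al\in\W$, then there is a positive function $f$ which belongs to $L^p$ for all $p_a\le p\le\infty$ and satisfies $\z_a*f\equiv\infty$.
\end{theorem}
\begin{proof}
For $j\ge1$, let $\Lambda_j$ be the set of all rank-one matrices whose first row and first column consist of integers from $[2^j,2^{j+1})$. These $n+m-1$ entries can be chosen freely, and $x_{i,l}=x_{i,1}x_{1,l}/x_{1,1}$. Thus $\Lambda_j$ has $2^{j(n+m-1)}$ elements, all of norm comparable to $2^j$. Distinct points of $\Lambda=\bigcup_j\Lambda_j$ are at distance at least $1$, and therefore
\be\label{sep}
\sup_y\sum_{x\in\Lambda}\exp(-b\|x-y\|^2)<\infty\qquad\text{for every } b>0.
\ee

(i) By (\ref{gauss}), $\z_\al\neq0$. Replacing $f(x)$ by $f(\lambda x)$, $\lambda>0$, and using (\ref{hom}), we get $1/p-1/q=a/n$. Suppose that $q\le p_a'$. Let $e_1(x)=\exp(-2\|x\|^2)$, so that $e\simeq e_1*e_1$. H\"older's inequality gives $|\z_\al*e|^q\lesssim e_1*|\z_\al*e_1|^q$. By (\ref{sep}) and (\ref{low}), for large $j_0$,
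\[
\|\z_\al*e_1\|_q^q\gtrsim\sum_{x\in\Lambda}|(\z_\al*e)(x)|^q\gtrsim\sum_{j\ge j_0}2^{j(n+m-1-q(n-a))}=\infty.
\]
This contradicts (\ref{hls}). Hence $q>p_a'$. By Lemma \ref{dual}(i), also $p'>p_a'$, that is, $p<p_a$.

(ii) Put
\[
f(y)=\sum_{j\ge1}j^{-1}\,2^{-j(a+m-1)}\sum_{x\in\Lambda_j}\exp(-\|x+y\|^2/2).
\]
By (\ref{sep}), $f$ is bounded, and for $p_a\le p<\infty$ H\"older's inequality gives
\[
\|f\|_p^p\lesssim\sum_{j\ge1} j^{-p}\,2^{j(n+m-1-p(a+m-1))}<\infty,
\]
because $p_a>1$. Since $\exp(-\|x+z-y\|^2/2)\ge e(z)\,e(x-y)$, we get from (\ref{low})
\[
(\z_a*f)(z)\ge e(z)\sum_{j\ge1}j^{-1}2^{-j(a+m-1)}\sum_{x\in\Lambda_j}(\z_a*e)(x)\gtrsim e(z)\sum_{j\ge j_0}j^{-1}=\infty. \qedhere
\]
\end{proof}

For integer orders, a different example with the property (ii) is given in \cite{OR2}.

\section{The functional equation and interpolation}

In this section $\al$ need not belong to $\W$.

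\begin{lemma}\label{stein}
Let $0\le b\le a<n$ and $1<p_0,q_0<\infty$. Suppose that for $\re z=b$ the distribution $\z_z$ is of type $(p_0,q_0)$ with a constant at most $C\exp(C|\im z|)$. Then $\z_\al$ is of type $(p,q)$, where
\[
\frac1{p'}=\frac{n-a}{n-b}\cdot\frac1{p_0'},\qquad \frac1q=\frac{n-a}{n-b}\cdot\frac1{q_0}.
\]
\end{lemma}
\begin{proof}
The function $1/\Gamma_m(z/2)$ grows at most exponentially in vertical strips. For $\re z=n$ we have $|\z_z(x)|=1/|\Gamma_m(z/2)|$ almost everywhere, so $\z_z$ is of type $(1,\infty)$ with an exponential bound.

Let $\chi\in C_c^\infty$ be non-negative with integral $1$, and set $T_zf=\z_z*\chi*f$. If $f$ and $g$ are simple functions with bounded supports, then $(T_zf,g)=(\z_z,\phi)$ for some $\phi\in C_c^\infty$. This function of $z$ is entire. By (\ref{ber}), it grows at most exponentially in the strip $b\le\re z\le n$. Stein's interpolation theorem \cite[Chapter V, Theorem 4.1]{SW} gives $|(T_\al f,g)|\lesssim\|f\|_p\|g\|_{q'}$, uniformly in $\chi$. This bound extends to $f,g\in C_c^\infty$. It remains to let $\chi$ tend to the delta function and to use the density of $C_c^\infty$ in $\Sw$.
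\end{proof}

\begin{lemma}\label{sob}
If $0\le\beta<n-m+1$ and $F\in L^1(\Ma)$, then
\be\label{sobo}
\|\F^{-1}F\|^2_{2n/(n-\beta)}\lesssim\intl_{\Ma}|F(y)|^2\,|y|_m^\beta\,dy.
\ee
\end{lemma}
\begin{proof}
By (\ref{mult}) and Plancherel's theorem, Lemma \ref{stein} applies with $b=0$ and $p_0=q_0=2$. Hence $\z_\beta$ is of type $(r',r)$, where $r=2n/(n-\beta)$. Since $\kappa(\beta)>0$, for $g\in\Sw$ we have
\[
\int|\F g|^2\,|y|_m^{-\beta}\,dy\simeq(\z_\beta*g,\bar g)\lesssim\|g\|_{r'}^2.
\]
Parseval's formula and the Cauchy--Schwarz inequality now give
\[
|(\F^{-1}F,\bar g)|^2\lesssim\|g\|_{r'}^2\int|F|^2\,|y|_m^\beta\,dy,
\]
which is (\ref{sobo}).
\end{proof}

\begin{theorem}\label{mid}
Let $\al\in\mathbb C$, $0<a<n$. If {\rm (\ref{cond})} holds and $p\le2\le q$, then $\z_\al$ is of type $(p,q)$.
\end{theorem}
\begin{proof}
By Lemma \ref{dual}(i), we may assume that $p'\le q$. Since $1/p'+1/q=(n-a)/n$, this means that $p'\le2n/(n-a)$. Put
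\[
b=n-p'(n-a)/2.
\]
Then $b\ge0$. The inequality $p'\ge2$ gives $b\le a$, and $p'>p_a'$ gives $2b<n-m+1$. For $\re z=b$, by (\ref{mult}) and (\ref{sobo}) with $\beta=2b$,
\[
\|\z_z*f\|_{2n/(n-2b)}\lesssim|\kappa(z)|\,\|f\|_2,\qquad f\in\Sw.
\]
We apply Lemma \ref{stein} with $p_0=2$ and $q_0=2n/(n-2b)$. It yields the given pair $(p,q)$, because
\[
\frac{n-a}{2(n-b)}=\frac1{p'},\qquad \frac{n-a}{n-b}\Big(\frac12+\frac{n-2b}{2n}\Big)=\frac{n-a}n=\frac1{p'}+\frac1q. \qedhere
\]
\end{proof}

\section{Gauss--Weierstrass integrals}

In this section $a\in\W$ is real. Elements of $\R^m$ are regarded as rows, and $x_i$ denotes the $i$th row of a matrix $x$.

\subsection{Definition and a representation formula}
Let
\[
h(\eta)=(4\pi)^{-m/2}\exp(-\|\eta\|^2/4),\quad \eta\in\R^m,\qquad d\mu(y)=\prod_{i=1}^nh(y_i)\,dy_i .
\]
Then $\mu$ is a probability measure on $\Ma$.

\begin{definition}
For $w\in\Mm$, possibly singular, we set
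\be\label{A}
(A_wf)(x)=\intl_{\Ma}f(x+yw)\,d\mu(y).
\ee
The same notation is used for $n=1$, that is, for functions on $\R^m$.
\end{definition}

If $|w|\ne0$, then $A_wf$ is the Gauss--Weierstrass integral $W_tf$ of \cite{Ru1} with $t=w'w$. For every $w$, the operator $A_w$ is a contraction in each $L^p$, and
\[
(\F A_wf)(y)=\exp(-\|yw'\|^2)\,(\F f)(y).
\]
Since $\|yw'\|=\|w(y'y)^{1/2}\|$, the formulas (\ref{nuhom}) and (\ref{gauss}) give
\be\label{lap}
\intl_{\Mm}\exp(-2\|yw'\|^2)\,d\nu_a(w)\simeq|y|_m^{-a},\qquad |y|_m\ne0.
\ee

\begin{lemma}\label{first}
Let $a<n-m+1$.

{\rm (i)} For $f,g\in\Sw$,
\be\label{rep}
(\z_a*f,g)\simeq\intl_{\Mm}(A_wf,A_wg)\,d\nu_a(w).
\ee

{\rm (ii)} If $2\le p<\infty$ and $r=pn/(n-a)$, then
\be\label{fside}
\intl_{\Mm}\|A_wf\|_r^p\,d\nu_a(w)\lesssim\|f\|_p^p.
\ee
\end{lemma}
\begin{proof}
(i) By Parseval's formula, (\ref{lap}), and (\ref{mult}), both sides are positive multiples of the absolutely convergent integral
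\[
\int|y|_m^{-a}\,(\F f)(y)\,(\F g)(-y)\,dy.
\]

(ii) Let first $p=2$ and $f\in\Sw$. By (\ref{sobo}) with $\beta=a$ and by (\ref{lap}), the left-hand side of (\ref{fside}) is at most a constant multiple of
\[
\int|\F f|^2\,|y|_m^a\int\exp(-2\|yw'\|^2)\,d\nu_a(w)\,dy\simeq\|f\|_2^2.
\]
Fatou's lemma extends this bound to all $f\in L^2$. If $p>2$, then $|A_wf|^{p/2}\le A_w(|f|^{p/2})$ by Jensen's inequality. Hence
\[
\|A_wf\|_r^p\le\|A_w(|f|^{p/2})\|^2_{2n/(n-a)},
\]
and we apply the case $p=2$ to $|f|^{p/2}$.
\end{proof}

To make use of (\ref{rep}), we have to estimate $A_wg$ in the mixed norm dual to that in (\ref{fside}). This is where the restriction $p<p_a$ enters.

\subsection{The case of one row}

\begin{lemma}\label{one}
Let $s>m+a$. For functions $\phi$ on $\R^m$,
\be\label{onerow}
\intl_{\Mm}\intl_{\R^m}|(A_w\phi)(\xi)|^s\,d\xi\,d\nu_a(w)\lesssim\|\phi\|^s_{s/(1+a)}.
\ee
\end{lemma}
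\begin{proof}
The range of $s$ is open and $1<s/(1+a)<s$. By the Marcinkiewicz theorem for operators of restricted type \cite[Chapter V, Theorem 3.15]{SW}, it suffices to consider indicator functions. Thus, for $E\subset\R^m$ of finite measure and $\lambda(\xi,w)=(A_w1_E)(\xi)$, we have to prove that
\be\label{restr}
\iint\lambda^s\,d\xi\,d\nu_a(w)\lesssim\vol(E)^{1+a}.
\ee

(i) {\bf The case $a\le m$.} Put $\delta=s-m-1$, so that $\delta>a-1\ge0$. For each $y_0\in\R^m$, the function
\[
\eta\to1_E(\xi+y_0w+\eta w)\,h(y_0+\eta)
\]
is bounded by $1$ and has integral $\lambda$. By Lemma \ref{det}(ii),
\[
\lambda^{m+\delta}\lesssim\intl_{\Mm}|y|^\delta\prod_{i=1}^m1_E(\xi+y_0w+y_iw)\,h(y_0+y_i)\,dy.
\]
We multiply this by $1_E(\xi+y_0w)\,h(y_0)$ and integrate in $y_0$. The left-hand side becomes $\lambda^s$. Next we integrate in $\xi$ and $w$, and substitute $z=\xi+y_0w$ for $\xi$. If $|y|\ne0$, then by (\ref{nuhom}) and Lemma \ref{sets},
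\[
\intl_Edz\intl_{\Mm}\prod_{i=1}^m1_{E-z}\big((yw)_i\big)\,d\nu_a(w)\lesssim|y|^{-a}\vol(E)^{1+a}.
\]
Therefore the left-hand side of (\ref{restr}) is at most a constant multiple of
\[
\vol(E)^{1+a}\intl_{\R^m}\intl_{\Mm}|y|^{\delta-a}\,h(y_0)\prod_{i=1}^mh(y_0+y_i)\,dy\,dy_0.
\]
The last integral is finite, because $\delta-a>-1$ and the weight is a non-degenerate Gaussian function of $(y_0,y)$.

(ii) {\bf The case $a>m$.} Now $d\nu_a\simeq|w|^{a-m}d\nu_m$. Since $h\le1$, we have $\lambda|w|\le\vol(E)$. Hence
\[
\iint\lambda^s\,d\xi\,d\nu_a\lesssim\vol(E)^{a-m}\iint\lambda^{s-a+m}\,d\xi\,d\nu_m.
\]
Here $s-a+m>2m$, so (i) bounds the last integral by a multiple of $\vol(E)^{1+m}$. This gives (\ref{restr}).
\end{proof}

\subsection{The case of $n$ rows}
The next statement is the central step of the paper. Its proof is modeled on the chain rule for entropy; cf. \cite{CC} for the correspondence between entropy inequalities and norm inequalities.

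\begin{theorem}\label{key}
If $s>1+(a+m-1)/n$, then for functions $f$ on $\Ma$,
\be\label{nrow}
\intl_{\Mm}\|A_wf\|_s^s\,d\nu_a(w)\lesssim\|f\|^s_{ns/(n+a)}.
\ee
\end{theorem}
\begin{proof}
Write $s=1+\sigma/n$, so that $1+\sigma>m+a$, and put
\[
\tau=\frac{1+a}{1+\sigma},\qquad \rho=|f|^{ns/(n+a)}.
\]
By monotone convergence, it suffices to consider bounded $f\ge0$ with compact support. Replacing $\rho$ by $\rho+\varepsilon e$ and normalizing, we may then assume that $\rho$ is a probability density lying between two positive multiples of $e$.

STEP 1. We factor $\rho=\rho_1\cdots\rho_n$ into the conditional densities
\[
\rho_i(x_1,\dots,x_i)=\frac{\int\rho\,dx_{i+1}\cdots dx_n}{\int\rho\,dx_i\cdots dx_n}.
\]
They are positive and bounded, and $\int\rho_i\,dx_i=1$. For $z_i\in\R^m$, let
\[
u_i(x_1,\dots,x_{i-1};z_i,w)=\intl_{\R^m}\rho_i(x_1,\dots,x_{i-1},z_i+\eta w)^\tau\,h(\eta)\,d\eta.
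\]
As a function of $x_i$, the function $\rho_i^\tau$ has norm $1$ in $L^{(1+\sigma)/(1+a)}(\R^m)$. Hence Lemma \ref{one}, with the exponent $1+\sigma$, gives
\be\label{ui}
\iint u_i^{1+\sigma}\,dz_i\,d\nu_a(w)\le C
\ee
for all $x_1,\dots,x_{i-1}$, where $C=C(m,a,\sigma)$.

STEP 2. Fix $z\in\Ma$ and $w\in\Mm$. Set $x=z+yw$ and consider the function of $y\in\Ma$
\[
P=\prod_{i=1}^n\frac{\rho_i(x_1,\dots,x_i)^\tau}{u_i(x_1,\dots,x_{i-1};z_i,w)}.
\]
The $i$th factor depends only on $y_1,\dots,y_i$, and its integral against $h(y_i)\,dy_i$ is $1$. Integrating successively in $y_n,\dots,y_1$, we get $\int P\,d\mu=1$. Jensen's inequality for the probability measure $P\,d\mu$ yields
\be\label{jen}
(A_wf)(z)^s\le\int f(x)^s\,P^{1-s}\,d\mu(y).
\ee
We have $f^s=\rho^{1+a/n}$, $1-s=-\sigma/n$, and $a-\tau\sigma=\tau-1$. By the inequality between the geometric and arithmetic means,
\be\label{agm}
f^sP^{1-s}=\rho\prod_{i=1}^n\big(\rho_i^{\tau-1}u_i^\sigma\big)^{1/n}\le\frac1n\sum_{i=1}^n\rho\,\rho_i^{\tau-1}u_i^\sigma.
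\ee

STEP 3. Let $J_i$ be the integral of $\rho\,\rho_i^{\tau-1}u_i^\sigma$ against $d\mu(y)\,dz\,d\nu_a(w)$. For fixed $y$ and $w$, we take $x_j=z_j+y_jw$ as a new variable in place of $z_j$ for each $j\ne i$. The integrand then does not depend on $y_j$, $j\neq i$. Integration in $x_n,\dots,x_{i+1}$ removes the factors $\rho_n,\dots,\rho_{i+1}$ and leaves $\rho_1\cdots\rho_{i-1}\rho_i^\tau u_i^\sigma$. Integration against $h(y_i)\,dy_i$ turns $\rho_i^\tau$ into $u_i$. Thus, by (\ref{ui}),
\[
J_i=\int\rho_1\cdots\rho_{i-1}\Big(\iint u_i^{1+\sigma}\,dz_i\,d\nu_a(w)\Big)dx_1\cdots dx_{i-1}\le C.
\]
By (\ref{jen}) and (\ref{agm}), the left-hand side of (\ref{nrow}) does not exceed $C$.
\end{proof}

\begin{corollary}\label{second}
Let $a<n$, $1<p<p_a$, $r=pn/(n-a)$, and $1/q=1/p-a/n$. Then
\be\label{gside}
\intl_{\Mm}\|A_wg\|_{r'}^{p'}\,d\nu_a(w)\lesssim\|g\|_{q'}^{p'}.
\ee
\end{corollary}
\begin{proof}
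Put
\[
\theta=1-\frac a{np}\in(0,1),\qquad s=\theta p'=1+\frac{n-a}{n(p-1)}.
\]
The assumption $p<p_a$ is equivalent to $s>1+(a+m-1)/n$. Furthermore,
\be\label{exp}
\frac1{r'}=1-\theta+\frac\theta s,\qquad\frac1{q'}=1-\theta+\theta\,\frac{n+a}{ns}.
\ee
We may assume that $g\ge0$ and $\|g\|_{q'}=1$. Let $g_0=g^{q'}$ and $g_1=g_0^{(n+a)/(ns)}$. Then $\|g_0\|_1=\|g_1\|_{ns/(n+a)}=1$, and $g=g_0^{1-\theta}g_1^\theta$ by (\ref{exp}). H\"older's inequality gives $A_wg\le(A_wg_0)^{1-\theta}(A_wg_1)^\theta$. Applying it once more, we obtain
\[
\|A_wg\|_{r'}^{p'}\le\|A_wg_0\|_1^{(1-\theta)p'}\|A_wg_1\|_s^{\theta p'}=\|A_wg_1\|_s^s.
\]
It remains to use Theorem \ref{key} for $g_1$.
\end{proof}

\begin{remark}\label{nik}
For $m=1$, one can estimate $W_tf$ by a maximal function instead. This approach fails for $m\ge2$. In fact, the question in \cite[Remark 5.5]{Ru1}, whether $W_tf\to f$ almost everywhere as $t\to0$, has a negative answer.

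By Nikodym's theorem \cite{N}, there is a compact set $N\subset\R^2$ of positive measure, each point of which lies on a line meeting $N$ only at that point. Let $K$ consist of all matrices with $(x_{1,1},x_{1,2})\in N$ and with the other entries in $[0,1]$. Given $x\in K$, let $\eta\in\R^m$ be the direction of the corresponding line, completed by zeros. Put $w=\varepsilon\eta'\eta+\delta I_m$ with $\varepsilon,\delta>0$. For almost all $y$, the point $x+\varepsilon y\eta'\eta$ lies outside the closed set $K$. Hence $(A_w1_K)(x)\to0$ as $\delta\to0$, for every $\varepsilon>0$. Thus $\liminf_{t\to0}W_t1_K=0$ on the set $K$ of positive measure.
\end{remark}

\section{$L^p$-convolutions with zeta distributions}

We can now prove the main result of the paper.

\begin{theorem}\label{main}
Let $n\ge m\ge2$, $1\le p,q\le\infty$, and $0<a=\re\al<n$. Suppose that $\al\in\W$ or $a\ge(n-m+1)/2$. Then the inequality $\|\z_\al*f\|_q\le c\|f\|_p$ holds for all $f\in\Sw(\Ma)$ if and only if
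\[
\frac1p-\frac1q=\frac an,\qquad p<\frac{n+m-1}{a+m-1},\qquad q>\frac{n+m-1}{n-a}.
\]
If these conditions are satisfied and $\al\in\W$, then the inequality holds for all $f\in L^p$, and the integral $\z_\al*f$ converges absolutely almost everywhere.
\end{theorem}
\begin{proof}
Necessity is Theorem \ref{nec}(i). Assume (\ref{cond}). If $a\ge(n-m+1)/2$, then $p_a\le2$. Hence $p<2<q$, and $\z_\al$ is of type $(p,q)$ by Theorem \ref{mid}.

Let $\al\in\W$. By Lemma \ref{dual}(ii), all remaining assertions will follow if we show that $\z_a$ is of type $(p,q)$. For $p\le2\le q$ this is Theorem \ref{mid}. The case $q<2$ reduces to the case $p>2$ by Lemma \ref{dual}(i). So let $2<p<p_a$. Then $a<(n-m+1)/2$, and Lemma \ref{first} is applicable. Put $r=pn/(n-a)$. For $f,g\in\Sw$, by (\ref{rep}), (\ref{fside}), and (\ref{gside}),
\begin{align*}
|(\z_a*f,g)|&\lesssim\int\|A_wf\|_r\,\|A_wg\|_{r'}\,d\nu_a(w)\\
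&\le\Big(\int\|A_wf\|_r^p\,d\nu_a\Big)^{1/p}\Big(\int\|A_wg\|_{r'}^{p'}\,d\nu_a\Big)^{1/p'}
\lesssim\|f\|_p\,\|g\|_{q'}.\qedhere
\end{align*}
\end{proof}

The next theorem replaces (\ref{old}) by a necessary and sufficient condition.

\begin{theorem}\label{exist}
Let $\al\in\W$, $a<n$, and $1\le p\le\infty$. The integral $\z_\al*f$ converges absolutely almost everywhere for every $f\in L^p(\Ma)$ if and only if $p<p_a$. In this case, for each $N>nm$,
\be\label{wt}
\intl_{\Ma}\frac{(\z_a*|f|)(x)}{(1+\|x\|)^N}\,dx\lesssim\|f\|_p.
\ee
\end{theorem}
\begin{proof}
Necessity is Theorem \ref{nec}(ii). Let $p<p_a$. By (\ref{len}), there is a pair $(p_1,q_1)$ which satisfies (\ref{cond}) and has $p_1\ge p$. The function $\psi(x)=(1+\|x\|)^{-N}$ belongs to $L^{q_1'}$. By Theorem \ref{main} for the pair $(q_1',p_1')$, we have $\z_a*\psi\in L^{p_1'}$. If $\chi$ is the indicator of the unit ball, then $\psi\lesssim\psi*\chi$, and so $\z_a*\psi\lesssim(\z_a*\psi)*\chi$. Since $p'\ge p_1'$, Young's inequality gives $\z_a*\psi\in L^{p'}$. The left-hand side of (\ref{wt}) equals $(|f|,\z_a*\psi)$, and the result follows.
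\end{proof}

Both theorems apply to $I^\al$ whenever it is defined. In particular, we get a Sobolev inequality for the non-elliptic operator $\Delta$.

\begin{corollary}
Let $j$ be a positive integer, $2j\le n-m$, and let {\rm (\ref{cond})} hold with $a=2j$. Then $\|u\|_q\lesssim\|\Delta^ju\|_p$ for all $u\in\Sw(\Ma)$.
\end{corollary}
\begin{proof}
We have $2j\in\W$, and $u=(-1)^{mj}I^{2j}\Delta^ju$ by (\ref{mult}).
\end{proof}

\begin{remark}\label{open}
If $\al\notin\W$ and $0<a<(n-m+1)/2$, then (\ref{cond}) is still necessary, and it is sufficient when $p\le2\le q$. We do not know whether it is sufficient for $p>2$ or $q<2$, since Section 5 uses positivity of $\nu_a$. We also leave open the restricted weak type estimates at the two endpoints of (\ref{cond}).
\end{remark}

\section{Radon transforms}

Let $0<k<n$. A matrix $k$-plane is a set $\{x\in\Ma:\xi'x=t\}$ with $\xi\in V_{n,n-k}$ and $t\in\M_{n-k,m}$. Choose $v_\xi\in V_{n,k}$ with $\xi'v_\xi=0$. The Radon transform and its dual are
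\[
\hat f(\xi,t)=\intl_{\M_{k,m}}f(\xi t+v_\xi\omega)\,d\omega,\qquad
\check\varphi(x)=\intl_{V_{n,n-k}}\varphi(\xi,\xi'x)\,d\xi .
\]
As in \cite[Section 6]{Ru1}, let $\Phi$ be the space of Schwartz functions whose Fourier transforms vanish with all derivatives on matrices of rank $<m$. The operator $I^{-k}\phi=\F^{-1}[|y|_m^k\F\phi]$ maps $\Phi$ into itself.

\begin{theorem}\label{radon}
Let $0<k<n$ and $f\in L^p(\Ma)$, where
\be\label{pk}
1\le p<\frac{n+m-1}{k+m-1}.
\ee

{\rm (i)} For almost all $x$, the integrals in the equality
\be\label{fug}
(\hat f)^\vee(x)=\pi^{(k-n)m/2}\,\Gamma_m(n/2)\,(\z_k*f)(x)
\ee
converge absolutely, and the equality holds. The range {\rm (\ref{pk})} cannot be enlarged. The map $f\to(\hat f)^\vee$ is bounded from $L^p$ to $L^q$ if and only if {\rm (\ref{cond})} holds with $a=k$.

{\rm (ii)} If $k\le n-m$, then $\gamma_1(\hat f)^\vee=I^kf$ almost everywhere, where
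\[
\gamma_1=2^{-km}\pi^{-km/2}\,\Gamma_m((n-k)/2)/\Gamma_m(n/2).
\]
As a functional on $\Phi$, the function $f$ is recovered by the formula
\be\label{inv}
(f,\phi)=\gamma_1\big((\hat f)^\vee,I^{-k}\phi\big),\qquad\phi\in\Phi.
\ee
\end{theorem}
\begin{proof}
(i) Since $x=\xi\xi'x+v_\xi v_\xi'x$, a shift in $\omega$ gives
\[
\hat f(\xi,\xi'x)=\intl_{\M_{k,m}}f(x+v_\xi\omega)\,d\omega.
\]
This integral depends on $\xi$ only through the span of $v_\xi$. Averaging in $\xi$ and using (\ref{zk}), we obtain (\ref{fug}) for all $f\ge0$ and all $x$, with infinite values allowed; this is the computation in \cite[Theorem 6.3]{Ru1}. By Theorem \ref{exist}, both sides are finite almost everywhere when $f$ is replaced by $|f|$. Hence (\ref{fug}) holds for all $f\in L^p$. Sharpness follows from Theorem \ref{nec}(ii), and the last assertion from Theorem \ref{main}.

(ii) The first equality is (\ref{fug}) with $\z_k*f=\kappa(k)I^kf$. Let $\psi=I^{-k}\phi$. Then $\psi\in\Sw$, and $I^k\psi=\phi$ by (\ref{mult}). The estimate (\ref{wt}) allows us to change the order of integration, so that $(I^kf,\psi)=(f,I^k\psi)=(f,\phi)$.
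\end{proof}

\section{Appendix}

The two inequalities below are known. For the first, see the work on determinant functionals in \cite{Dr}, \cite{Ch}, \cite{Gre}. For integer $a$, the second is the Busemann--Straus--Grinberg inequality \cite{BS}, \cite{Gri} without the sharp constant. We include short proofs.

\begin{lemma}\label{det}
Let $\phi\ge0$ be a bounded integrable function on $\R^l$, $\|\phi\|_1>0$, and
\[
D_\delta(\phi)=\intl_{\M_{l,l}}|y|^\delta\prod_{i=1}^l\phi(y_i)\,dy.
\]

{\rm (i)} If $-1<\delta\le0$, then $D_\delta(\phi)\lesssim\|\phi\|_\infty^{-\delta}\|\phi\|_1^{l+\delta}$.

{\rm (ii)} If $\delta>0$, then $D_\delta(\phi)\gtrsim\|\phi\|_\infty^{-\delta}\|\phi\|_1^{l+\delta}$.
\end{lemma}
\begin{proof}
(i) We use induction on $l$. For $l=1$, split the integral at $|y|=\|\phi\|_1/\|\phi\|_\infty$. For $l>1$, write $y_i=(\eta_i,t_i)\in\R^{l-1}\times\R$ and put $\psi(\eta)=\int\phi(\eta,t)\,dt$. By symmetry, at the cost of a factor $l$, we may restrict the integration to the set where $\psi(\eta_i)\le\psi(\eta_l)$ for all $i$.

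Let $M=|\det(\eta_1,\dots,\eta_{l-1})|$. If $M\ne0$, then $|y|=M|t_l-t_0|$, where $t_0$ does not depend on $t_l$. By the case $l=1$,
\[
\int|y|^\delta\,\phi(\eta_l,t_l)\,dt_l\lesssim M^\delta\,\|\phi\|_\infty^{-\delta}\,\psi(\eta_l)^{1+\delta}.
\]
Now we integrate in $t_1,\dots,t_{l-1}$ and apply the induction hypothesis to the function $\psi\,1_{\{\psi\le\psi(\eta_l)\}}$. This gives
\[
D_\delta(\phi)\lesssim\|\phi\|_\infty^{-\delta}\int\psi(\eta_l)^{1+\delta}\,\psi(\eta_l)^{-\delta}\,\|\phi\|_1^{l-1+\delta}\,d\eta_l=\|\phi\|_\infty^{-\delta}\|\phi\|_1^{l+\delta}.
\]

(ii) We may assume that $\|\phi\|_1=1$. By Jensen's inequality and (i),
\[
D_\delta(\phi)\ge D_{-1/2}(\phi)^{-2\delta}\gtrsim\|\phi\|_\infty^{-\delta}.\qedhere
\]
\end{proof}

\begin{lemma}\label{sets}
Let $a\in\W$ be real, $a\le m$. For every $E\subset\R^m$,
\[
\nu_a\{w\in\Mm:\ w_1,\dots,w_m\in E\}\lesssim\vol(E)^a.
\]
\end{lemma}
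\begin{proof}
We may assume that $E$ is bounded. For $m-1<a\le m$, this is Lemma \ref{det}(i) with $\phi=1_E$ and $\delta=a-m$.

Let $a=k\in\{1,\dots,m-1\}$. Since $\nu_k$ is invariant under transposition, we can replace rows by columns. For $v\in V_{m,k}$, put $E_v=\{\eta\in\R^k:v\eta\in E\}$. By (\ref{zk}) with $n=m$, the measure in question is a constant multiple of $\int\vol(E_v)^m\,dv$. On the other hand, polar coordinates on $\M_{m,k}$ and $\M_{k,k}$ (see \cite[p. 66]{Mu}) give
\[
\intl_{\M_{m,k}}F(x)\,dx\simeq\intl_{V_{m,k}}dv\intl_{\M_{k,k}}F(vy)\,|y|^{m-k}\,dy.
\]
Take for $F$ the indicator of the set of matrices with all $k$ columns in $E$. By Lemma \ref{det}(ii) with $l=k$ and $\delta=m-k$,
\[
\vol(E)^k\simeq\intl_{V_{m,k}}D_{m-k}(1_{E_v})\,dv\gtrsim\intl_{V_{m,k}}\vol(E_v)^m\,dv.\qedhere
\]
\end{proof}

\end{document}
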